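\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\dd}{{\mathcal D}}
\newcommand{\qq}{{\mathcal Q}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dsb}[1]{\llbracket #1 \rrbracket}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\begin{document}
\title{Bounds and Optimality of Quantum Locally Recoverable CSS Codes from Information Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum locally recoverable codes (LRCs) restore an erased qudit from a few others. Luo, Chen, Ezerman, and Ling bounded the parameters of such codes of CSS type by those of classical LRCs, and characterized the pure codes that attain the resulting Singleton-like bound. We give a short, self-contained proof of these results. The bounds come from a dimension count on an information set, and the characterization comes from one chain of three inequalities. Purity need not be assumed, since the same information set shows that an impure CSS code cannot attain the bound. We also obtain the three optimal families of Luo {\it et al.} from a single construction.
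\end{abstract}

\section{Introduction}\label{sec:intro}

A storage system should be able to rebuild a lost node without reading all the others. Classical locally recoverable codes (LRCs) meet this need. In a code with \emph{locality} $r$, every symbol is determined by at most $r$ other symbols.

Let $\Ff_q$ be the field of order $q$. We write $[n,k,d]_q$ for a subspace of $\Ff_q^n$ of dimension $k\geq 1$ and minimum distance $d$. Gopalan, Huang, Simitci, and Yekhanin showed in \cite{Gopalan2012} that locality $r$ forces
\begin{equation}\label{C-Singleton}
n\geq N_d(k), \quad\mbox{where } N_d(k):=k+\left\lceil\frac{k}{r}\right\rceil+d-2.
\end{equation}
Cadambe and Mazumdar (CM) gave a refinement that depends on $q$ in \cite{Cadambe2015}.

\subsection{Quantum Locally Recoverable Codes}

Golowich and Guruswami carried locality over to quantum codes in \cite{Golowich2023}. For an $\dsb{n,\kappa,\delta}_q$ code in which each erased qudit can be restored from at most $r$ others, they proved that
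\begin{equation}\label{GG}
\kappa\leq M_\delta(M_\delta(n)), \quad\mbox{where } M_\delta(m):=m-\delta+1-\left\lfloor\frac{m-\delta+1}{r+1}\right\rfloor.
\end{equation}
Luo, Chen, Ezerman, and Ling studied the codes of CSS type in \cite{Luo2023}. Their main result has two parts. The first \cite[Theorem 4]{Luo2023} bounds the quantum parameters by classical ones and yields
\begin{equation}\label{Q-Singleton}
2\delta\leq n-\kappa-2\left\lceil\frac{\kappa}{r}\right\rceil+4, \quad\mbox{that is,}\quad n+\kappa\geq 2N_\delta(\kappa).
\end{equation}
The second \cite[Lemma 7, Theorems 8 and 9]{Luo2023} describes the pure codes that attain \eqref{Q-Singleton} and shows that they also attain \eqref{GG}. Those authors used the description to construct optimal codes, and asked whether an impure code can attain either bound.

The bound in \eqref{Q-Singleton} was extended to the Hermitian construction in \cite{Li2025}. The bound and its equality case were extended to entanglement-assisted codes in \cite{Li2026} and \cite{Kumar2026}, where the equality case is again stated for pure codes. Impure codes that attain \eqref{GG} can be found in \cite{Ma2026}.

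\subsection{Our Contributions}

We reprove both parts in full. Beyond the CSS construction, which defines the codes in question, we use only linear algebra. In particular, we assume neither \eqref{C-Singleton} nor \eqref{GG}.
\begin{enumerate}
\item We obtain \textbf{the bounds} by taking the words of one ingredient code that are supported in an information set of the other. This auxiliary code is the one in \cite{Luo2023} and, without locality, it goes back to Sarvepalli and Klappenecker \cite{Sarvepalli2010}. Describing it as an intersection replaces the block generator matrices and the case distinction by a dimension count. It also shows that a suitable information set saves a coordinate when the quantum code is impure.

\item We prove \textbf{the characterization} by the single line \eqref{chain}. The proofs in \cite{Luo2023} and \cite{Li2026} add the classical bounds for the two ingredient codes, which requires purity, and then recover the separate conditions from equality in the sum. We start instead from the two auxiliary codes, which fix both dimensions at once. An optimal code then has $n=N_\delta(N_\delta(\kappa))$, and it attains \eqref{GG} because $M_\delta$ undoes $N_\delta$.

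\item \textbf{Purity becomes a conclusion.} For the codes of \cite{Luo2023} and the bound in \eqref{Q-Singleton}, this answers the question above in the negative. We are not aware of an earlier proof of this fact.

\item We derive \textbf{the three optimal families} of \cite{Luo2023} from their parity-check construction alone, without cyclic codes.
\end{enumerate}

\begin{table}[!htbp]
\caption{Where the results of \cite{Luo2023} are proved here}
\label{table1}
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{clll}
\toprule
No. & Result in \cite{Luo2023} & Argument & Reference \\ \midrule
$1$ & Theorem 4, Corollaries 5 and 6 & A dimension count & Theorem \ref{transfer}, Corollary \ref{bounds} \\
$2$ & Lemma 7, Theorems 8 and 9 & The chain \eqref{chain} & Theorem \ref{optimal} \\
$3$ & Theorems 11, 14, and 15 & One construction & Theorem \ref{construction} \\
\bottomrule
\end{tabular}
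\end{table}

Table \ref{table1} matches the statements. After the background in Section \ref{sec:pre}, the main result is proved in Section \ref{sec:bound}. Section \ref{sec:codes} applies it to the construction, and Section \ref{sec:con} raises two questions.

\section{Preliminaries}\label{sec:pre}

Let $[n]=\{1,\ldots,n\}$. We write $\supp(\mathbf{c})$ and $\wt(\mathbf{c})$ for the support and the weight of a vector, and $\wt(S)$ for the least weight of a nonzero vector in $S$. Duals are taken under the Euclidean inner product. For $U\subseteq[n]$, let $\Ff_q^U$ be the space of vectors in $\Ff_q^n$ that are supported in $U$.

An \emph{information set} of a code $\cc$ is a set $U$ for which the projection $\cc\to\Ff_q^U$ is bijective. If no nonzero codeword is supported in a set $W$, then the columns outside $W$ of a generator matrix have full rank, so some information set avoids $W$.

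\subsection{Classical Locally Recoverable Codes}

\begin{defn}
Let $r\geq1$. A linear code $\cc\subseteq\Ff_q^n$ has locality $r$ if every $j\in[n]$ lies in the support of a word of $\cc^\perp$ of weight at most $r+1$.
\end{defn}

Locality survives shortening. If $\cc$ has locality $r$, then so does every subspace of $\cc\cap\Ff_q^U$, viewed as a code of length $|U|$. Indeed, for $j\in U$, it suffices to restrict the dual word at $j$ to $U$.

The next lemma is known. We include its proof, which is the shortening argument of \cite{Cadambe2015}.

\begin{lem}[\cite{Gopalan2012,Cadambe2015}]\label{classical}
Let $\cc$ be an $[n,k,\geq d]_q$ code with locality $r$. If $k>r$, then there is an $[n-r-1,k-r,\geq d]_q$ code with locality $r$. In all cases, $n\geq N_d(k)$.
\end{lem}
\begin{IEEEproof}
For $k\leq r$, the inequality is the Singleton bound $n\geq k+d-1$. For $k>r$, choose $r+1$ coordinates that contain the support of a nonzero dual word. Vanishing on them imposes at most $r$ independent conditions on $\cc$, so shortening gives the stated code. By induction, $n\geq r+1+N_d(k-r)=N_d(k)$.
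\end{IEEEproof}

The functions in \eqref{C-Singleton} and \eqref{GG} are related by
\begin{equation}\label{inverse}
M_d(N_d(k))=k.
\end{equation}
To see this, let $v=\lceil k/r\rceil$. Then $N_d(k)-d+1=k+v-1$ lies strictly between $(v-1)(r+1)$ and $v(r+1)$, so the floor in $M_d$ equals $v-1$.

\subsection{Quantum Locally Recoverable Codes}

As in \cite{Luo2023}, the quantum codes under study are those supplied by the following form of the CSS construction.

\begin{prop}[\cite{Ketkar2006,Golowich2023}]\label{CSS}
For $i\in\{1,2\}$, let $\cc_i$ have parameters $[n,k_i,d_i]_q$, with $\cc_1^\perp\subsetneq\cc_2$. Suppose that every $j\in[n]$ lies in $\supp(\mathbf{h}_1)\cap\supp(\mathbf{h}_2)$ for some $\mathbf{h}_1\in\cc_1^\perp$ and $\mathbf{h}_2\in\cc_2^\perp$ with $|\supp(\mathbf{h}_1)\cup\supp(\mathbf{h}_2)|\leq r+1$. Then the CSS code $\qq$ of the pair has locality $r$ and parameters $\dsb{n,\kappa,\delta}_q$, where
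\[
\kappa=k_1+k_2-n \quad\mbox{and}\quad
\delta=\min\left\{\wt\left(\cc_2\setminus\cc_1^\perp\right),\wt\left(\cc_1\setminus\cc_2^\perp\right)\right\}.
\]
\end{prop}

The hypotheses are symmetric in $\cc_1$ and $\cc_2$. They imply that both codes have locality $r$ and that $1\leq\kappa\leq k_i$. We always have $\delta\geq\min\{d_1,d_2\}$, and $\qq$ is called \emph{pure} when equality holds.

\section{Bounds on Quantum Locally Recoverable Codes}\label{sec:bound}

Throughout this section, $\qq$ is any code from Proposition \ref{CSS}, pure or not, with the notation used there. Consider the $[n,k,\geq d]_q$ codes with locality $r$. With the other two parameters fixed, let $d_{opt}^q(n,k;r)$ be the largest possible $d$, let $k_{opt}^q(n,d;r)$ be the largest possible $k$, and let $n_{opt}^q(k,d;r)$ be the smallest possible $n$.

\begin{thm}\label{transfer}
For each $i\in\{1,2\}$, there is a $[k_i,\kappa,\geq\delta]_q$ code with locality $r$. Consequently,
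\begin{align*}
2\delta &\leq d_{opt}^q(k_1,\kappa;r)+d_{opt}^q(k_2,\kappa;r),\\
2\kappa &\leq k_{opt}^q(k_1,\delta;r)+k_{opt}^q(k_2,\delta;r),\\
n+\kappa=k_1+k_2 &\geq 2\,n_{opt}^q(\kappa,\delta;r).
\end{align*}
If $d_i<\delta$, then there is even a $[k_i-1,\kappa,\geq\delta]_q$ code with locality $r$.
\end{thm}

\begin{IEEEproof}
By symmetry, let $i=1$. Take an information set $U$ of $\cc_1$ and put $\dd=\cc_2\cap\Ff_q^U$. This code has length $|U|=k_1$, locality $r$, and dimension at least $k_2+k_1-n=\kappa$. Since $\cc_1$ projects onto $\Ff_q^U$, no nonzero word of $\dd$ is orthogonal to $\cc_1$, so each has weight at least $\delta$. Any $\kappa$-dimensional subspace of $\dd$ is the required code.

Now let $d_1<\delta$. Take $\mathbf{c}\in\cc_1$ of weight $d_1$ and $z\in\supp(\mathbf{c})$. The set $\supp(\mathbf{c})\setminus\{z\}$ is too small to support a nonzero word of $\cc_1$, so we may choose $U$ to avoid it. Then $z\in U$, because $\mathbf{c}$ cannot vanish on an information set. Since $\wt(\mathbf{c})<\delta$, we have $\mathbf{c}\in\cc_2^\perp$. Every $\mathbf{x}\in\dd$ therefore satisfies $0=\langle\mathbf{c},\mathbf{x}\rangle=c_zx_z$, and so $\dd\subseteq\Ff_q^{U\setminus\{z\}}$.
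\end{IEEEproof}

The first paragraph alone proves \cite[Theorem 4]{Luo2023}. The second is needed only to remove the purity hypothesis below.

Let $k_{opt}^{(q)}(m,d)$ be the largest dimension of a linear code over $\Ff_q$ of length $m$ and distance at least $d$, taken to be $0$ if there is no such code.

\begin{cor}\label{bounds}
For each $i\in\{1,2\}$,
\begin{equation}\label{half}
k_i\geq N_\delta(\kappa), \quad\mbox{with strict inequality if } d_i<\delta.
\end{equation}
Hence \eqref{Q-Singleton} holds. Moreover, all integers $\ell_1,\ell_2\geq0$ satisfy the CM-like bound
\[
2\kappa\leq\sum_{i=1}^{2}\left(\ell_i r+k_{opt}^{(q)}\left(k_i-\ell_i(r+1),\delta\right)\right).
\]
\end{cor}
\begin{IEEEproof}
Lemma \ref{classical}, applied to the codes in Theorem \ref{transfer}, gives \eqref{half}, whose sum over $i$ is \eqref{Q-Singleton}. Each summand in the last bound is at least $\kappa$. This is clear if $\ell_i r\geq\kappa$, and otherwise follows by shortening the $[k_i,\kappa,\geq\delta]_q$ code $\ell_i$ times as in Lemma \ref{classical}.
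\end{IEEEproof}

We turn to the case of equality.

\begin{thm}\label{optimal}
The code $\qq$ attains \eqref{Q-Singleton} if and only if $k_1=k_2=:k$ and the following hold.
\begin{enumerate}
\item The codes $\cc_1$ and $\cc_2$ attain \eqref{C-Singleton}.
\item $d_1=d_2=\delta$.
\item $\lceil k/r\rceil=\lceil\kappa/r\rceil$.
\end{enumerate}
In that case, $\qq$ is pure and also attains \eqref{GG}.
\end{thm}

\begin{IEEEproof}
Equality in \eqref{Q-Singleton} means that $k_1+k_2=2N_\delta(\kappa)$. By \eqref{half}, this forces $k_1=k_2=N_\delta(\kappa)=:k$ and $d_1,d_2\geq\delta$. Applying Lemma \ref{classical} to $\cc_i$ and using $k\geq\kappa$, we get
\begin{equation}\label{chain}
n\;\geq\; N_{d_i}(k)\;\geq\; N_\delta(k)\;\geq\; k+\left\lceil\frac{\kappa}{r}\right\rceil+\delta-2\;=\;2k-\kappa\;=\;n.
\end{equation}
All three inequalities are thus equalities. Read from left to right, they are statements 1), 2), and 3). Statement 2) gives purity. Since $n=N_\delta(k)$ and $k=N_\delta(\kappa)$, two uses of \eqref{inverse} give $M_\delta(M_\delta(n))=\kappa$, which is equality in \eqref{GG}.

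Conversely, the three statements give $n=k+\lceil\kappa/r\rceil+\delta-2$. As $n=2k-\kappa$, this says that $k=N_\delta(\kappa)$, so $\qq$ attains \eqref{Q-Singleton}.
\end{IEEEproof}

For a pure code, statement 2) just says that $d_1=d_2$. Theorem \ref{optimal} therefore contains Lemma 7 and Theorems 8 and 9 of \cite{Luo2023}.

\section{Constructions of Optimal Quantum Locally Recoverable Codes}\label{sec:codes}

We take the pair of codes from \cite[Theorem 11]{Luo2023} and verify its parameters directly. The link between the distance and short cycles is the one used by Xing and Yuan in \cite{Xing2022}.

\begin{thm}\label{construction}
Let $u\geq1$, $d\geq2$, and $r>u+2(d-2)$ be integers. Let $T_1,\ldots,T_u$ be subsets of $\Ff_q$ of size $r+1$, not necessarily distinct, such that
\begin{equation}\label{union}
\Big|\bigcup_{i\in S}T_i\Big|>r|S| \quad\mbox{for every nonempty } S\subseteq[u] \mbox{ with } 2|S|<d.
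\end{equation}
Then there is a pure $\dsb{u(r+1),u(r-1)-2(d-2),d}_q$ code with locality $r$ that attains both \eqref{GG} and \eqref{Q-Singleton}.
\end{thm}

\begin{IEEEproof}
Index the $n=u(r+1)$ coordinates by the pairs $(i,a)$ with $a\in T_i$. The pairs with a fixed $i$ form a \emph{block}. Let $V$ be spanned by the indicator functions of the $u$ blocks and the functions $(i,a)\mapsto a^s$ with $1\leq s\leq d-2$. Put
\[
w(i,a)=\prod_{b\in T_i\setminus\{a\}}(a-b)^{-1},\qquad \cc_1=V^\perp,\qquad \cc_2=(wV)^\perp,
\]
where $wV$ is formed by coordinatewise multiplication. On each block, the product of two members of $V$ is a polynomial $f$ in $a$ of degree at most $2(d-2)<r$. By Lagrange interpolation, $\sum_{a\in T_i}w(i,a)f(a)$ is the coefficient of degree $r$ in $f$, which is $0$. Hence $\cc_1^\perp\subseteq\cc_2$. The two codes differ by a scaling of the coordinates, so they have the same distance and the same dimension $k\geq ur-(d-2)$. Thus
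\[
\kappa=2k-n\geq\kappa_0:=u(r-1)-2(d-2)>(u-1)r\geq0.
\]
Proposition \ref{CSS} applies, with $\mathbf{h}_1$ a block indicator and $\mathbf{h}_2=w\mathbf{h}_1$.

Suppose that $\mathbf{c}\in\cc_1$ has $0<\wt(\mathbf{c})<d$. We have $\sum_a c_{i,a}=0$ for every $i$. Since $\mathbf{c}$ is orthogonal to $1,a,\ldots,a^{d-2}$ and involves at most $d-1$ values of $a$, the Vandermonde determinant also gives $\sum_i c_{i,a}=0$ for every $a$. View the pairs in $\supp(\mathbf{c})$ as the edges of a bipartite graph between $[u]$ and $\Ff_q$. No vertex has degree one, so there is a cycle, say of length $2t<d$. Each of its $t$ field elements lies in at least two of its $t$ sets $T_i$. The union of these sets has at most $t(r+1)-t=rt$ elements, against \eqref{union}. Hence $\delta\geq d$, and \eqref{Q-Singleton} gives
\[
2d\leq2\delta\leq n-\kappa-2\left\lceil\frac{\kappa}{r}\right\rceil+4\leq n-\kappa_0-2u+4=2d.
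\]
So $\delta=d$, $\kappa=\kappa_0$, and \eqref{Q-Singleton} is attained. Theorem \ref{optimal} gives the rest.
\end{IEEEproof}

The parameters of the three families in \cite{Luo2023} arise as follows.
\begin{itemize}
\item For $d\leq4$, condition \eqref{union} always holds, so $r+1\leq q$ suffices. The case $d=3$ gives \cite[Theorem 15]{Luo2023}.
\item If $u(r+1)\leq q$, then the $T_i$ can be chosen disjoint. Taking $d=\ell+1$ gives \cite[Theorem 14]{Luo2023}.
\item For $d\geq5$, condition \eqref{union} is the hypothesis of \cite[Lemma 10]{Luo2023} on the classical ingredient codes. Together with the case $d\leq4$, this gives \cite[Theorem 11]{Luo2023}, which takes those codes as its input.
\end{itemize}
We make no claim to the superlinear lengths listed for $d\geq5$ in \cite[Table I]{Luo2023}. In that range, \eqref{union} allows two of the sets to share at most one element. Since $u<r$, this construction then has $q\geq u(r+1)-\binom{u}{2}>n/2$.

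\section{Concluding remarks}\label{sec:con}

We have derived the bounds of Luo, Chen, Ezerman, and Ling by shortening one ingredient code to an information set of the other. In an optimal code, the classical bound is tight twice, first from $\kappa$ to $k$ and then from $k$ to $n$. This accounts for the characterization and for the equality in \eqref{GG}. An impure code leaves a coordinate unused in the first step, so it cannot attain \eqref{Q-Singleton}. The argument suggests two questions.
\begin{itemize}
\item Theorem \ref{transfer} saves one coordinate from one word of weight below $\delta$. What is the best bound in terms of the dimension spanned by all such words?
\item Can the purity hypothesis also be removed from the entanglement-assisted characterizations in \cite{Li2026} and \cite{Kumar2026}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Gopalan2012}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, pp.~6925--6934, 2012.

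\bibitem{Cadambe2015}
V.~R. Cadambe and A.~Mazumdar, ``Bounds on the size of locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, pp.~5787--5794, 2015.

\bibitem{Golowich2023}
L.~Golowich and V.~Guruswami, ``Quantum locally recoverable codes,'' arXiv:2311.08653, 2023.

\bibitem{Luo2023}
G.~Luo, B.~Chen, M.~F. Ezerman, and S.~Ling, ``Bounds and constructions of quantum locally recoverable codes from quantum CSS codes,'' arXiv:2312.11115, 2023. Statement and table numbers refer to this version.

\bibitem{Li2025}
Y.~Li, S.~Li, H.~Lao, G.~Luo, and S.~Ling, ``On optimal quantum LRCs from the Hermitian construction and $t$-designs,'' arXiv:2508.13553, 2025.

\bibitem{Li2026}
Y.~Li, S.~Ling, Z.~Lu, G.~Luo, and S.~Zhu, ``Entanglement-assisted quantum locally recoverable codes: Characterizations, bounds, and constructions,'' arXiv:2607.27091, 2026.

\bibitem{Kumar2026}
V.~Kumar and R.~Bandi, ``Entanglement-assisted quantum locally recoverable codes: Bounds, optimal constructions, and achievability,'' arXiv:2608.06854, 2026.

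\bibitem{Ma2026}
S.~Ma and F.~Shi, ``Bounds for general $(r,\delta)$-quantum locally recoverable codes,'' arXiv:2610.40273, 2026.

\bibitem{Sarvepalli2010}
P.~K. Sarvepalli and A.~Klappenecker, ``Degenerate quantum codes and the quantum Hamming bound,'' \emph{Phys. Rev. A}, vol.~81, 032318, 2010. arXiv:0812.2674.

\bibitem{Ketkar2006}
A.~Ketkar, A.~Klappenecker, S.~Kumar, and P.~K. Sarvepalli, ``Nonbinary stabilizer codes over finite fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, pp.~4892--4914, 2006.

\bibitem{Xing2022}
C.~Xing and C.~Yuan, ``Construction of optimal locally recoverable codes and connection with hypergraph,'' arXiv:1811.09142, 2018.

\end{thebibliography}
\end{document}
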